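\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{notheorem}{Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bdr}{B_{\mathrm{dR}}^{+}}
\newcommand{\A}{A_{\mathrm{inf}}}
\newcommand{\cp}{\mathbb{C}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ocp}{\mathcal{O}_{\mathbb{C}_p}}
\newcommand{\kbar}{\overline{K}}
\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\lhat}{\widehat{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
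\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tei}[1]{[\widetilde{#1}]}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Galois theory of $B_{\mathrm{dR}}^{+}$ for $p$-adic Lie extensions]{Galois Theory of $\boldsymbol{B_{\mathrm{dR}}^{+}}$ for $\boldsymbol{p}$-adic Lie extensions\\ in the imperfect residue field case}
\date{}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the closure in $\bdr$ of every $p$-adic Lie extension $L$ of a local field whose residue field has a finite $p$-basis. In particular, $L$ is dense in $(\bdr)^{G_L}$ exactly when no non-zero element of the Lie algebra is a linear combination of Sen operators. The proof compares the high layers of $L$ with a $p$-divisible group over $\ocp$.
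\end{abstract}
\maketitle

\section*{Introduction}
Let $K$ be a complete discrete valuation field of characteristic $(0,p)$ whose residue field $k_K$ satisfies $[k_K:k_K^p]=p^d<\infty$. Its de Rham period ring $\bdr$ contains $\kbar$ and is a complete regular local ring of dimension $d+1$ with residue field $\cp$. Write $I$ for the maximal ideal, and put $B_k=\bdr/I^{k+1}$ and $J_k=I^k/I^{k+1}$. Each $B_k$ is a Banach algebra, and $\bdr$ carries the inverse limit topology. An algebraic extension $L/K$ has a closure $\lhat_k$ in $B_k$ and a closure $\lhat_\infty$ in $\bdr$, both fixed by $G_L=\Gal(\kbar/L)$.

The basic question of the Galois theory of $\bdr$ goes back to Iovita-Zaharescu \cite{IZ}:
\begin{center}
Which $L$ are dense in $B_k^{G_L}$, and which are dense in $(\bdr)^{G_L}$?
\end{center}
For $k=0$ every $L$ is, by the Ax-Sen-Tate theorem. The field $\kbar$ is dense in $\bdr$, by Colmez \cite{Co1} for $d=0$ and by Ohkubo \cite{Oh1} in general. Iovita-Zaharescu (for $d=0$) and Ohkubo translated the question into one about Colmez's higher K\"ahler differentials $d^{(n)}:\OO_L^{(n-1)}\to\Omega^{(n)}_{\OO_L/\OO_K}$.

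\begin{notheorem}[{\cite[Theorem~4.10]{Oh1}}]
One has $\lhat_n=B_n^{G_L}$ for $1\le n\le k$ if and only if, for each such $n$, $V_p(\Omega^{(n)}_{\OO_L/\OO_K})=J_n^{G_L}$ and the image of $d^{(n)}$ contains the divisible part of $\Omega^{(n)}_{\OO_L/\OO_K}$.
\end{notheorem}

These conditions are hard to test. For infinitely ramified $p$-adic Lie extensions, the published results that we know of all come from the case $n=1$. Density in $B_1^{G_L}$ fails for ramified $\zp$-extensions when $d=0$ (Berger \cite{Be}; the cyclotomic case is due to Colmez). It fails for the standard Kummer tower of an absolutely unramified field, and it holds for certain Lubin-Tate towers (\cite[\S8]{IZ}, \cite[\S5]{Oh1}). Ponsinet \cite{Po} lists the known cases and relates the question to Bloch-Kato groups.

In this paper we answer the question for all $p$-adic Lie extensions, at all levels and for all $d$. Let $\fg$ be the Lie algebra of $G=\Gal(L/K)$, and let $\fs\subset\fg\otimes\cp$ be the span of the $d+1$ Sen operators defined by Brinon \cite{Br}.

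\begin{notheorem}[Theorem~\ref{thm:main}]
Let $L/K$ be a $p$-adic Lie extension. Put $r=\dim_{\cp}\fs$ and $e=\dim_{\qp}(\fg\cap\fs)$.
\begin{enumerate}
\item[\rm(I)] The following are equivalent: $\lhat_\infty=(\bdr)^{G_L}$; $\lhat_k=B_k^{G_L}$ for one, or for every, $k\ge1$; $\fg\cap\fs=0$; no closed subgroup $H\cong\zp$ of $G$ has a continuous normalized trace $L\to L^H$.
\item[\rm(II)] For every $k\ge1$,
\[
\dim_{\lhat}J_k^{G_L}=\binom{r+k-1}{k},\qquad \dim_{\lhat}(J_k\cap\lhat_k)=\binom{r-e+k-1}{k}.
\]
\end{enumerate}
\end{notheorem}

Theorem~\ref{thm:main} also describes $\lhat_k$ and $\lhat_\infty$ when density fails. For $d>0$, the answer is not determined by $\fg$ and the growth of the different. For instance, let $K$ be the completion of $\qp(x)$ for the Gauss norm. The fields
\[
K\bigl(\mu_{p^\infty},x^{1/p^\infty},(1+x)^{1/p^\infty}\bigr)\quad\text{and}\quad K\bigl(\mu_{p^\infty},x^{1/p^\infty},p^{1/p^\infty}\bigr)
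\]
are both deeply ramified and have the same Lie algebra. The first is dense in its ring of invariants and the second is not.

The proof of density has two main steps. By Scholze-Weinstein \cite{SW}, a lattice in $\fg$ together with $\fs$ defines a $p$-divisible group $\cG$ over $\ocp$. If $\fg\cap\fs=0$, its Cartier dual is a formal group. We first solve an analogue of the problem for $\cG$. There the obstructions to density form a module over the ring of functions on the dual group, and the multiplicativity of the Gauss norm handles all levels at once. We then show that the integer rings of the high layers of $L/K$, after base change to $\ocp$, are commensurable with the rings of the group schemes $\cG[p^m]$, uniformly in $m$. This carries the solution back to $L$. The method needs the Lie structure, and we claim no classification of general algebraic extensions.

\section*{Plan of the paper}
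In \S\ref{sec:pre}, we collect the facts we use on period rings, differents and Sen operators. In \S\ref{sec:diff}, we estimate the differentials of a $p$-adic Lie extension and compute its ring of invariants. In \S\ref{sec:pdiv}, we prove the density theorem for $p$-divisible groups, and in \S\ref{sec:comp} we compare $L/K$ with such a group. The main theorem is proved in \S\ref{sec:main}. In \S\ref{sec:ex}, we make the criterion explicit for reductive extensions and for Kummer extensions.

\section*{Notation}
By a local field we mean a complete discrete valuation field of characteristic $(0,p)$ whose residue field has a finite $p$-basis. We fix a local field $K$ and a lift $t_1,\dots,t_d\in\OO_K$ of a $p$-basis. We write $\cp$ for the completion of $\kbar$, and normalize $v_p(p)=1$ and $|x|=p^{-v_p(x)}$. We put $\Omega_{F'/F}=\Omega^1_{\OO_{F'}/\OO_F}$. If $F'/F$ is finite, $\delta(F'/F)$ is the valuation $v_p$ of its different. We fix compatible primitive roots of unity $\zeta_{p^n}$, and $\chi$ is the cyclotomic character.

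A $p$-adic Lie extension is a Galois extension $L/K$ whose group $G$ is a $p$-adic Lie group. We then fix a uniform open normal subgroup $G_0$ (see \cite{DDMS}) and put
\[
T=\log G_0\subset\fg,\qquad G_n=\exp(p^nT),\qquad K_n=L^{G_n},\qquad K_n'=K_n(\mu_{p^n}).
\]
The logarithm maps the cosets of $G_n$ in $G_0$ onto those of $p^nT$ in $T$, and $\log(\sigma\sigma')\equiv\log\sigma+\log\sigma' \bmod p^{2n}T$ on $G_n$. For $\sigma\in G_{K_0}$, $\log\sigma$ is the logarithm of its image in $G_0$. For a closed subgroup $H\subset G$, the normalized trace $R_H:L\to L^H$ sends $x$ to the average of its $H$-orbit.

The letter $c$ denotes a positive integer which may change from one occurrence to the next. It may depend on $L/K$, on fixed auxiliary choices and on the level $k$, but never on the indices $n,m,N$.

\section{Preliminaries}\label{sec:pre}
\subsection{Basic definitions}
The following facts are in \cite[\S\S1, 2]{Oh1}. The ring $\A=\A(\ocp/\OO_K)$ is an algebra over $\OO_K$ and over the Witt ring $W(\widetilde{\mathbb E}^+)$. The kernel $I_+$ of $\theta:\A\to\ocp$ has generators $\xi_0,\dots,\xi_d$ which identify $\mathrm{gr}_{I_+}\A$ with $\ocp[X_0,\dots,X_d]$. Put $A_k=\A/I_+^{k+1}$, so that $B_k=A_k[1/p]$, and let
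\[
\|x\|_k=\inf\{p^{-j}\mid j\in\mathbb Z,\ x\in p^jA_k\}.
\]
Put $J_k^\circ=I_+^k/I_+^{k+1}=J_k\cap A_k$, $J=J_1$ and $J^\circ=J_1^\circ$. Then $J_k=\Sym^k_{\cp}J$.

For $x\in\cp$, $\widetilde x=(\widetilde x^{(n)})$ denotes a compatible system of $p$-power roots of $x$, and $\tei{x}\in\bdr$ is its Teichm\"uller lift. The elements $t=\log[(\zeta_{p^n})_n]$ and $u_i=\log(\tei{t_i}/t_i)$ of $J^\circ$ form a basis of $J$, and
\[
\sigma t=\chi(\sigma)t,\qquad \sigma u_i=u_i+s_i(\sigma)t,
\]
where $s_i$ is the Kummer cocycle of $t_i$. One has $J^{G_K}=0$ (\cite[Theorem~5.9]{Oh1}).

For $y\in\OO_{\kbar}$, let $\partial y\in J$ be the class of $y-\tei{y}$. Then $dy\mapsto\partial y$ identifies $\Omega_{\kbar/K}$ with $J/J^\circ$. For $F/K$ finite, $\ocp\otimes\Omega_{F/K}$ injects into $J/J^\circ$, and we let $\Lambda_F\subset J$ be its inverse image. For $F'/F$ finite, $\Lambda_{F'}/\Lambda_F=\ocp\otimes\Omega_{F'/F}$. The length of this module, by which we mean the valuation of its Fitting ideal, is $\delta(F'/F)$ (see \cite[Lemma~2.3 and \S5]{Oh1}).

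\subsection{Differents and traces}
We use Ax's inequality \cite{Ax} in the following form. Let $F/K$ be algebraic, $x\in\cp$ and $\epsilon>0$. If $|\sigma x-x|\le\epsilon$ for all $\sigma\in G_F$, then $|x-y|\le p^2\epsilon$ for some $y\in F$.

\begin{lemma}\label{lem:diff}
Let $F'/F$ be a finite extension of local fields and put $\nu(F'/F)=v_p([F':F])-\delta(F'/F)$.
\begin{enumerate}
\item[\rm(i)] $\nu$ is additive in towers, $\nu(F'/F)\ge-1$, and the normalized trace $F'\to F$ has norm at most $p^{1+\nu(F'/F)}$.
\item[\rm(ii)] For any extension of local fields $E/F$ we have $\delta(EF'/E)\le\delta(F'/F)$. If the difference is at most $1$ and $E$, $F'$ are linearly disjoint over $F$, then $p\OO_{EF'}\subset\OO_{F'}\otimes_{\OO_F}\OO_E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The trace maps the inverse different into $\OO_F$, so $v_p(\mathrm{Tr}\,x)\ge v_p(x)+\delta(F'/F)-1$. Taking $x=1$ gives $\nu\ge-1$.

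(ii) The trace dual of the order $\OO_{F'}\otimes\OO_E$ in $F'\otimes_FE$ is $\mathfrak D_{F'/F}^{-1}\otimes\OO_E$. It contains the trace dual of the maximal order. Both assertions follow.
\end{proof}

\subsection{Sen operators}
Let $L/K$ be a $p$-adic Lie extension. By Ado's theorem and induction from an open subgroup, there is a faithful representation $\rho:G\to GL_h(\qp)$. We regard $\fg$ as a subalgebra of $M_h(\qp)$.

By Brinon's theory (\cite{Br}, \cite[\S2]{Oh2}), there exist a finite extension $E_0/K$, a matrix $Q\in GL_h(\cp)$ and matrices $\varphi_0,\dots,\varphi_d\in M_h(E_0)$, with $[\varphi_0,\varphi_i]=\varphi_i$ and $[\varphi_i,\varphi_j]=0$ for $i,j\ge1$, such that
\begin{equation}\label{eq:sen}
\rho(\sigma)\,\sigma(Q)=Q\exp\Bigl(\sum_{i\ge1}s_i(\sigma)\varphi_i\Bigr)\exp\bigl(\log\chi(\sigma)\,\varphi_0\bigr)\qquad(\sigma\in G_{E_0}).
\end{equation}
The Sen operators are $\Theta_i=Q\varphi_iQ^{-1}$, and we call $\fs=\sum_i\cp\Theta_i$ the Sen space. The $\Theta_i$ are functorial in $\rho$. They give the infinitesimal action of $\Gal(K(\mu_{p^\infty},t_1^{1/p^\infty},\dots,t_d^{1/p^\infty})/K)$ on the Sen module. Hence $\fs$ is stable under the diagonal action of $G_K$ on $M_h(\qp)\otimes\cp$. The operator $\Theta_0$ is the classical Sen operator of the restriction of $\rho$ to the completion $K^{\mathrm{pf}}$ of $K(t_1^{1/p^\infty},\dots,t_d^{1/p^\infty})$, a local field with perfect residue field.

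\begin{theorem}[Sen for $d=0$; {\cite[Theorem~3.1]{Oh2}}]\label{thm:sen}
The Lie algebra of the inertia subgroup of $G$ is the smallest subspace of $M_h(\qp)$ whose $\cp$-span contains $\fs$.
\end{theorem}

In particular $\fs\subset\fg\otimes\cp$. Applying this to direct sums of representations, we see that $\fs$ does not depend on $\rho$, and that the Sen space of a Galois subextension is the image of $\fs$. We put $r=\dim\fs$. If $r=0$, then $L$ is unramified over a finite extension of $K$. In that case $J_k^{G_L}=0$ and $\lhat_k=B_k^{G_L}$ for all $k\ge1$, by \cite[Theorems~5.8, 5.9]{Oh1}.

The next lemma is a weak form, for arbitrary $d$, of the existence of locally analytic coordinates proved by Berger-Colmez \cite{BC}. Let $\fs^\perp\subset\Hom(\fg,\cp)$ be the annihilator of $\fs$.

\begin{lemma}\label{lem:period}
There are a finite extension $E_1/K$, a basis $(\lambda_i)$ of $\fs^\perp$ and elements $z_i\in\widehat{E_1L}$ such that
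\[
|\sigma z_i-z_i-\lambda_i(\log\sigma)|\le p^{c-2n}\qquad(n\ge0,\ \sigma\in G_{E_1K_n}).
\]
\end{lemma}
\begin{proof}
Let $\mathfrak f\subset M_h(E_0)$ be the Lie algebra spanned by the $\varphi_i$, and let $\mathfrak f'$ be a complementary subspace. Every $g\in GL_h(\cp)$ near $1$ is uniquely $\exp(\Phi(g))\exp(x)$ with small $\Phi(g)\in\mathfrak f'\otimes\cp$ and $x\in\mathfrak f\otimes\cp$. The map $\Phi$ is given by convergent power series over $E_0$. It is invariant under right multiplication by exponentials of small elements of $\mathfrak f$, and its differential at $g$ has kernel $g(\mathfrak f\otimes\cp)$.

Choose $Q_0\in GL_h(\kbar)$ close to $Q$ and put $z=\Phi(Q_0^{-1}Q)$. By \eqref{eq:sen}, $\sigma z=\Phi(Q_0^{-1}\rho(\sigma)^{-1}Q)$ for $\sigma$ in a small open subgroup $G_{E_1}$. This is a convergent power series in $\log\sigma$, and the kernel of its linear term on $\fg\otimes\cp$ is $Q(\mathfrak f\otimes\cp)Q^{-1}=\fs$. Take for the $z_i$ suitable coordinates of $z$ in a basis of $\mathfrak f'$.
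\end{proof}

\section{Differentials of $p$-adic Lie extensions}\label{sec:diff}
In this section, $L/K$ is a $p$-adic Lie extension with $r>0$.

\subsection{The size of the layers in $\bdr$}
The following rings are modelled on those which Colmez \cite{Co2} uses to measure conductors.

\begin{definition}
For an integer $a\ge1$, let $A^{[a]}\subset\bdr$ be the ring of sums $\sum_{i\ge0}p^{-ai}x_i$ with $x_i\in I_+^i$. Let $K^{[a]}$ be the field $\kbar\cap A^{[a]}[1/p]$.
\end{definition}

An element of $I^j\cap A^{[a]}$ can be written with $x_i=0$ for $i<j$. So $A^{[a]}$ is complete for the filtration induced by the $I^j$, its graded pieces are the $p^{-aj}J_j^\circ$, and
\begin{equation}\label{eq:Aa}
I^j\cap A^{[a]}\subset p^{j(a'-a)}A^{[a']}\quad(a'\ge a),\qquad p^{ak}A^{[a]}\subset\A+I^{k+1}.
\end{equation}

\begin{theorem}\label{thm:ram}
There is a $G_K$-stable subspace $W\subset J$ containing $t$ with the following properties, where $W^\circ=W\cap J^\circ$ and $\Lambda(n)=J^\circ+p^{-n}W^\circ$.
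\begin{enumerate}
\item[\rm(i)] $\OO_{K_n}\subset A^{[n+c]}$.
\item[\rm(ii)] $p^c\Lambda(n)\subset\Lambda_{K_n}\subset\Lambda_{K'_n}\subset p^{-c}\Lambda(n)$.
\end{enumerate}
\end{theorem}

Estimates of type (ii) go back to Sen \cite{Se} and Faltings \cite{Fa}. We give a proof, since we also need the higher order bound (i).

\begin{lemma}\label{lem:Aa}
Let $f\in\kbar^\times$.
\begin{enumerate}
\item[\rm(i)] If $f\in K^{[a]}$, then $f/\tei{f}\in1+I\cap A^{[a]}$. In particular $\OO_{K^{[a]}}\subset A^{[a]}$.
\item[\rm(ii)] If $f/\tei{f}\in1+p^{b+1}A^{[a]}$, then $\widetilde f^{(b)}\in K^{[a]}$. In particular $K^{[a+b+1]}$ contains all $p^b$-th roots of elements of $K^{[a]}$.
\item[\rm(iii)] $\kbar=\bigcup_aK^{[a]}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Sending $X_i$ to $\xi_i/p^a$ gives an isomorphism $(\ocp/p)[\![X_0,\dots,X_d]\!]\cong A^{[a]}/p$, as one checks on graded pieces. The element $\tei{p}/p$ is a unit of $A^{[a]}$. For $x\in A^{[a]}[1/p]$ put
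\[
v(x)=\sup\{s\in\mathbb Q\mid x\in[\widetilde p^{\,s}]A^{[a]}\}.
\]
If $0<v(x)<1$, then $v(x)$ is the Gauss valuation of $x\bmod p$. After scaling, this shows that $v(xy)=v(x)+v(y)$. Clearly $v(x)\le v_p(\theta(x))$. By successive approximation along the filtration, $v(x)\ge0$ implies $x\in A^{[a]}$. Now $f/\tei{f}$ and its inverse lie in $A^{[a]}[1/p]$, and both have $v\le0$. Hence $v(f/\tei{f})=0$.

(ii) We have $\widetilde f^{(b)}=[\widetilde f^{1/p^b}](f/\tei{f})^{1/p^b}$, and the binomial series $(1+p^{b+1}X)^{1/p^b}$ has coefficients in $\zp$. The second assertion follows from (i) and \eqref{eq:Aa}.

(iii) Let $x\in\OO_{\kbar}$ have minimal polynomial $P$ over $K$. Put $y=P'(x)$ and take $a>2v_p(y)$. The polynomial $\tei{y}^{-2}P(\tei{x}+\tei{y}Z)$ has coefficients in $A^{[a]}$. Its constant term is in $I$ and its linear coefficient is a unit. By Hensel's lemma, $x\in A^{[a]}$.
\end{proof}

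\begin{proof}[Proof of Theorem~\ref{thm:ram}]
For $f\in\kbar^\times$, let $\ell(f)\in J/\zp t$ be the class of $\log(f/\tei{f})$. The map $\ell$ is a $G_K$-equivariant homomorphism. It sends $(K^{[a]})^\times$ into $p^{-a}J^\circ$, and $df=f\ell(f)$ for integral $f$. So for $F/K$ finite,
\[
\Lambda_F\subset J^\circ+\ocp\ell(F^\times)\subset p^{-1}\Lambda_F.
\]

\emph{Step 1: definition of $W$ and proof of} (i). Let $a_n$ be minimal with $K'_n\subset K^{[a_n]}$. For $1\le b\le n$, the extension $K'_{n+b}/K'_n$ is generated by $p^b$-th roots. Hence $a_{n+b}\le a_n+b+1$, and so $a_n\le n+O(\log n)$.

Let $\lambda\in\Hom(T,\zp)$. By Hilbert 90, there is $f_n=f_n(\lambda)\in (K'_{2n})^\times$ with
\[
\sigma f_n=\zeta_{p^{2n}}^{\lambda(\log\sigma)}f_n\qquad(\sigma\in G_{K'_n}),
\]
unique up to $(K'_n)^\times$. The element $g_{n+1}=f_{n+1}^{p^2}/f_n$ lies in $K'_{n+1}$. Therefore $p^{2n}\ell(f_n)\in J/p^{2n}\zp t$ converges to an element $\kappa(\lambda)\in J$ independent of the choices, and
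\begin{equation}\label{eq:kappa}
p^{-2n}\kappa(\lambda)\equiv\ell(f_n)+\sum_{j\ge0}p^{2j}\ell(g_{n+j+1})\mod\zp t.
\end{equation}
For $\sigma\in G_K$, $\sigma f_n(\lambda)$ is a possible choice of $f_n(\chi(\sigma)\lambda\circ\mathrm{Ad}\,\sigma^{-1})$. So the span $W_0$ of the $\kappa(\lambda)$ is $G_K$-stable. We put $W=W_0+\cp t$.

The sum in \eqref{eq:kappa} lies in $p^{-a_n-2}J^\circ$. Hence $f=f_n^{p^n}\in K'_n$ satisfies $\ell(f)\in p^{-n-c}J^\circ$. By Lemma~\ref{lem:Aa}(i),
\[
f/\tei{f}\in1+p^{-n-c}I_++I^2\cap A^{[a_n]}.
\]
For large $n$ this set is contained in $1+p^{n+1}A^{[2n+c+1]}$, by \eqref{eq:Aa} and the bound $a_n\le n+O(\log n)$. So $f_n\in K^{[2n+c+1]}$. The $f_n(\lambda)$ and $\zeta_{p^{2n}}\in K^{[2n+2]}$ generate $K'_{2n}$ over $K'_n$. We conclude that $a_n\le n+c$. This gives (i), and also $\Lambda_{K'_n}\subset p^{-n-c}J^\circ$.

\emph{Step 2: the upper bound in} (ii). Since $J/\cp t$ is a trivial representation, the annihilator of $W$ is spanned by $G_K$-equivariant forms $\tau:J\to\cp$. It suffices to show that each such $\tau$ is bounded on $\bigcup_n\ell((K'_n)^\times)$.

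For $x\in\kbar$ put $\tau(x)=\tau(x-\tei{x})$, so that $\tau(x)=x\,\tau(\ell(x))$ for $x\ne0$. This map is additive, because the kernel of $\theta$ on $W(\widetilde{\mathbb E}^+)$ maps into the line $\cp t$ of $J$. So it is a derivation of $\kbar$. It commutes with $G_K$ and is bounded on each $K^{[a]}$. Let $\phi(x)=\sum_i\tau^i(x)s^i/i!\in\kbar[\![s]\!]$, and let $\alpha_n\ge0$ be minimal such that
\[
v_p(\tau^i(x)/i!)+i\alpha_n\ge v_p(x)\qquad(x\in K'_n,\ i\ge0).
\]
For $\alpha\ge\alpha_n$, the elements $x\in\kbar$ such that $\phi(x)$ is bounded on the disc $v_p(s)>\alpha$ form a $K'_n$-algebra, hence a field. On this field, the Gauss valuation of $\phi(x)$ is $v_p(x)$, since it is multiplicative and at most $v_p(x)$. So $\alpha_{n+1}\le\alpha$ as soon as this field contains generators of $K'_{n+1}/K'_n$.

Let $f\in(K'_n)^\times$ and $j=v_p(\tau(f)/f)+\alpha_n\ge0$. The derivative of $\log(\phi(f)/f)=\sum l_is^i$ is $\phi(\tau(f)/f)$, so $v_p(l_i)+i\alpha_n\ge j-v_p(i)$. Hence $\phi(f^{1/p})=f^{1/p}\exp(p^{-1}\sum l_is^i)$ is bounded on $v_p(s)>\alpha_n+\eta$, provided that
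\[
i\eta\ge v_p(i)+2-j\quad\text{for all }i\ge1.
\]
We can always take $\eta=2$, so $\alpha_{n+1}\le\alpha_n+2$. Applying $\tau$ to \eqref{eq:kappa} now gives $v_p(\tau(f_n)/f_n)\ge-\alpha_n-2$. Thus $j\ge n-2$ for $f=f_n^{p^n}$, and for $n\ge4$ we can take $\eta=p^{4-n}$. The $p$-th roots of these $f$ and $\zeta_{p^{n+1}}$, which is killed by $\tau$, generate $K'_{n+1}/K'_n$. So $\alpha_{n+1}\le\alpha_n+p^{4-n}$, and $(\alpha_n)$ is bounded, as required.

\emph{Step 3: the lower bound in} (ii). Suppose first that $W_0\ne0$. Then $t\in W_0$. Otherwise $W_0$ would embed in $J/\cp t$ and so have a non-zero invariant, contrary to $J^{G_K}=0$. Thus $W=W_0$.

Let $n\ge b\ge1$ and $E=K(\mu_{p^b})$. Choose $f\in(EK_{n+b})^\times$ with $\sigma f=\zeta_{p^{n+b}}^{\lambda(\log\sigma)}f$ for $\sigma\in G_{EK_n}$. Then $f/f_n^{p^{n-b}}\in K'_n$. By \eqref{eq:kappa} and Step 2, $\ell(f)\equiv p^{-n-b}\kappa(\lambda)$ modulo $p^{-c}\Lambda(n)$. So there is $c_0$, independent of $n$ and $b$, with
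\[
p^{c_0-n-b}W^\circ\subset p^{-c_0}\Lambda_{EK_{n+b}}+p^{-c_0-n}W^\circ.
\]
Fix $b=2c_0+1$. By Nakayama's lemma we may drop the last term. Since the length of $\Lambda_{EK_N}/\Lambda_{K_N}$ is at most $\delta(E/K)$, the lower bound follows.

Suppose now that $W_0=0$, so that $\dim W=1$. By Step 2 it suffices to show that $\delta(K_n/K)\ge n-c$. As $r>0$ and $[\Theta_0,\Theta_i]=\Theta_i$, we have $\Theta_0\ne0$. So $LK^{\mathrm{pf}}/K^{\mathrm{pf}}$ has infinite inertia. Sen's comparison of the ramification and Lie filtrations \cite{Se} gives $\delta(K_nK^{\mathrm{pf}}/K^{\mathrm{pf}})=n+O(1)$, and we conclude by Lemma~\ref{lem:diff}(ii).
\end{proof}

We put $r'=\dim W$. It will turn out that $r'=r$.

\begin{corollary}\label{cor:ram}
\begin{enumerate}
\item[\rm(i)] $\delta(K_n/K)=r'n+O(1)$.
\item[\rm(ii)] $W^\circ=\ocp\otimes_{\OO_{\lhat}}T_p\Omega_{L/K}$. In particular, $W$ has a basis fixed by $G_L$.
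\item[\rm(iii)] Let $\omega\in T_p\Omega_{L/K}$ and $m\ge0$. For all large $N$, $p^c\omega$ is congruent modulo $p^mJ^\circ$ to a sum of terms $p^Ny_0\,\partial y$ with $y_0,y\in\OO_{K_N}$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Take lengths in Theorem~\ref{thm:ram}(ii).

(ii) For large $c$ we have $p^c(\ocp\otimes\Omega_{L/K})=W/W^\circ$. By the structure theorem \cite[Theorem~3.8]{Oh1}, $p^c\Omega_{L/K}$ is a finite direct sum of copies of $L/\OO_L$. Now take Tate modules.

(iii) For large $N$, the class of $p^{c-m}\omega$ in $J/J^\circ$ lies in $\Omega_{K_N/K}$. It also lies in $p^{N-m}(\ocp\otimes\Omega_{K_N/K})$, by Theorem~\ref{thm:ram}(ii). By faithful flatness it lies in $p^{N-m}\Omega_{K_N/K}$.
\end{proof}

\subsection{The ring of invariants}
\begin{proposition}\label{prop:inv}
We have $r\le r'$. For $k\ge1$ we have $J_k^{G_L}=\Sym^k_{\lhat}V_p\Omega_{L/K}$, and
\begin{equation}\label{eq:axJ}
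\dist(\xi,J_k^{G_L})\le p^c\sup_{\sigma\in G_L}\|\sigma\xi-\xi\|_k\qquad(\xi\in J_k).
\end{equation}
\end{proposition}
\begin{proof}
Put $L'=E_0L(\mu_{p^\infty})$ and $q=d+1-r'$. Renumber the $t_i$ so that $u=(u_1,\dots,u_q)$ is a basis of $J/W$, and put $L''=L'(t_1^{1/p^\infty},\dots,t_q^{1/p^\infty})$. Let $n\ge m$, $F=E_0K'_n$ and $F'=F(t_1^{1/p^m},\dots,t_q^{1/p^m})$. Then $\Lambda_F\subset W+p^{-c}J^\circ$, while $\Lambda_{F'}$ contains $p^{-m}u_1,\dots,p^{-m}u_q$. So $\delta(F'/F)\ge qm-c$, and $[F':F]$ divides $p^{qm}$. By Lemma~\ref{lem:diff}(i), the normalized trace extends to a bounded map $R:\widehat{L''}\to\widehat{L'}$, and $(s_1,\dots,s_q)(G_{L'})$ is open in $\zp^q$.

We claim that if $\|\sigma\xi-\xi\|_k\le\epsilon$ for all $\sigma\in G_{L'}$, then $\dist(\xi,\Sym^kW)=O(\epsilon)$. Write $\xi$ as a polynomial in $u$ and a basis of $V_p\Omega_{L/K}$, and let $j$ be its degree in $u$. By descending induction, it is enough to show that the coefficients of degree $j$ in $u$ are $O(\epsilon)$ if $j>0$. By Ax's inequality, we may assume that these coefficients lie in $L'$ and that the others lie in $L''$. Applying $R$ to the coefficients commutes with $G_{L'}$ and does not change the part of degree $j$. So we may assume that all coefficients lie in $\widehat{L'}$. On this finite dimensional $\widehat{L'}$-space, $G_{L'}$ acts linearly through $u_i\mapsto u_i+s_i(\sigma)t$, and the invariants are the polynomials not involving $u$. Hence $\xi$ is within $O(\epsilon)$ of such a polynomial, which proves the claim.

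As $W$ has a basis fixed by $G_L$, the claim and Ax's inequality give the description of $J_k^{G_L}$ and \eqref{eq:axJ}.

The matrices $\varphi_1,\dots,\varphi_d$ commute and are nilpotent. By \eqref{eq:sen}, the entries of $t^hQ\exp(-\sum_{i=1}^d u_i\varphi_i/t)$ lie in $J_h^{G_{L'}}\subset\Sym^hW$. A linear form $\tau$ on $J$ which kills $W$ extends to a derivation of $\Sym J$ which kills these entries. This gives $\sum_{i=1}^d\tau(u_i)\varphi_i=0$. So $\varphi_1,\dots,\varphi_d$ satisfy $q$ independent linear relations, and $r\le d+1-q=r'$.
\end{proof}

\begin{proposition}\label{prop:surj}
The map $B_k^{G_L}\to B_{k-1}^{G_L}$ is surjective for every $k\ge1$.
\end{proposition}
\begin{proof}
We use induction on $k$. For $x\in B_{k-1}^{G_L}$ put
\[
o(x)=\inf_{x'}\ \sup_{\sigma\in G_L}\|\sigma x'-x'\|_k,
\]
where $x'$ runs over the lifts of $x$ to $B_k$. This is a seminorm, bounded by $\|\cdot\|_{k-1}$ and zero on $L$. It satisfies
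\begin{equation}\label{eq:leib}
o(xy)\le p\max\bigl(|\theta(x)|\,o(y),\ |\theta(y)|\,o(x)\bigr).
\end{equation}
If $o(x)=0$, then \eqref{eq:axJ} allows us to modify a minimizing sequence of lifts by elements of $J_k^{G_L}$ so that it converges. The limit is an invariant lift. So we must show that $o=0$. For $k=1$ this holds because $L$ is dense in $\lhat$.

Let $k\ge2$. By the induction hypothesis and Proposition~\ref{prop:inv}, the kernel of $B_{k-1}^{G_L}\to B_1^{G_L}$ is spanned by products of two elements of $(I/I^k)^{G_L}$. By \eqref{eq:leib} and the open mapping theorem, $o$ comes from a bounded seminorm on $B_1^{G_L}$.

Let $\omega\in T_p\Omega_{L/K}$ and use the notation of Corollary~\ref{cor:ram}(iii). Lift each $y_0$ to $y_0'\in B_1^{G_L}$ with $\|y_0'\|_1\le p^c$. Then $p^c\omega\equiv\sum y_0'\cdot p^Ny$ modulo $p^{m-c}A_1$. As $p^Ny\in L$, \eqref{eq:leib} gives $o(y'_0\cdot p^Ny)\le p^{c-N}$. Letting $m$ and $N$ grow, we get $o(\omega)=0$. So $o$ vanishes on $J^{G_L}$. It therefore comes from a bounded seminorm on $\lhat$ which is zero on $L$, and $o=0$.
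\end{proof}

\section{A density theorem for $p$-divisible groups}\label{sec:pdiv}
In this section, $\cG$ is a $p$-divisible group over $\ocp$, with Tate module $T$ and Cartier dual $\cH$. Let
\[
\mathrm{Inf}^k\cG=\mathrm{Spec}\,\ocp[X]/(X)^{k+1},\qquad X=(X_1,\dots,X_{\dim\cG}),
\]
be the $k$-th infinitesimal neighborhood of the origin. Its inverse image under $[p^m]$ is a $\cG[p^m]$-torsor over it, whose coordinate ring we call $P_{k,m}$. The isogeny $[p]$ gives finite faithfully flat maps $P_{k,m}\to P_{k,m+1}$.

\begin{definition}
Let $P_k$ be the $p$-adic completion of $\varinjlim_mP_{k,m}$, and let $\cB_k=P_k[1/p]$ be the Banach algebra with unit ball $P_k$. Let $\cC=\bigcup_mP_{0,m}[1/p]$ be the algebra of locally constant functions $T\to\cp$.
\end{definition}

The module $P_k$ is the completion of a free $\ocp$-module of countable rank, and we have exact sequences
\begin{equation}\label{eq:Pk}
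0\to\textstyle\bigoplus_{|\beta|=k}P_0X^\beta\to P_k\to P_{k-1}\to0.
\end{equation}
Since idempotents lift uniquely along nilpotent ideals, $\cC$ is canonically a subalgebra of $\cB_k$. The pair $\cC\subset\cB_k$ is our model for $L\subset B_k^{G_L}$.

\begin{theorem}\label{thm:pdiv}
If $\cH$ is connected, then $\cC$ is dense in $\cB_k$ for every $k$.
\end{theorem}
\begin{proof}
The case $k=0$ is clear. Let $k\ge1$ and assume the assertion for $k-1$. Let $\mathcal J$ be the kernel of $\cB_k\to\cB_{k-1}$ and let $\overline{\cC}$ be the closure of $\cC$ in $\cB_k$.

Since $\cH$ is connected, $D=\varprojlim\OO(\cH[p^m])$ is a power series ring $\ocp[\![Y]\!]$. The action of $\cG[p^m]$ by translation makes $P_{k,m}$ a module over $\OO(\cG[p^m])^*=\OO(\cH[p^m])$, compatibly with $m$. So \eqref{eq:Pk} is a sequence of $D$-modules, split over $\ocp$. The dual $P_0^*=\Hom_{\ocp}(P_0,\ocp)$ is $D$. Hence $P_k^*$ is a finite free $D$-module. In a basis, the norm of $\cB_k^*$ is the maximum of the Gauss norms of the coordinates, and the same holds for $\mathcal J^*$.

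The algebra $\OO(\cH[p^m])[1/p]$ is the group algebra of $T/p^mT$, and this group permutes the idempotents of $P_{k,m}[1/p]$. So $\cC$ is $D$-stable, and its annihilator $\cC^\perp\subset\cB_k^*$ is a $D[1/p]$-submodule. By the induction hypothesis, the restriction $\cC^\perp\to\mathcal J^*$ is injective. It therefore has a left inverse given by a matrix over the fraction field of $D$. As the Gauss norm is multiplicative, we obtain
\begin{equation}\label{eq:closed}
\|\mu\|\le p^c\,\|\mu|_{\mathcal J}\|\qquad(\mu\in\cC^\perp).
\end{equation}

Put $\mathcal Q=\cB_k/\overline{\cC}$, so that $\mathcal Q^*=\cC^\perp$. Let $\Lambda\subset\mathcal Q$ be the closure of the image of the unit ball of $\mathcal J$. If $x\in\mathcal Q\setminus\Lambda$, then $x\notin\Lambda'$ for some bounded open lattice $\Lambda'\supset\Lambda$. The Hahn-Banach theorem for spaces of countable type (\cite[\S4.2]{PS}) gives $\mu\in\mathcal Q^*$ with $\mu(\Lambda')\subset\ocp$ and $|\mu(x)|\ge1/p$. By \eqref{eq:closed}, $\|x\|\ge p^{-c-1}$. Thus $\Lambda$ contains a ball, and by successive approximation $\mathcal J\to\mathcal Q$ is surjective and open.

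Hence every $x\in P_k$ can be written as $a+\xi$ with $a\in\overline{\cC}$, $\xi\in\mathcal J$ and $\|\xi\|\le p^c$. Since $\xi^2=0$,
\[
x^{p^n}=a^{p^n}+p^nx^{p^n-1}\xi\in\overline{\cC}+p^{n-c}P_k.
\]
Modulo $p$, the isogeny $[p]$ factors through Frobenius, so Frobenius is surjective on $P_k/p$. Every element of $P_k$ is therefore a sum $\sum_ip^ix_i^{p^n}$ with $x_i\in P_k$. It follows that $P_k\subset\overline{\cC}+p^{n-c}P_k$ for all $n$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $\cP\to\cS$ be a continuous surjection of commutative Banach $\cp$-algebras whose kernel $\mathfrak n$ satisfies $\mathfrak n^{k+1}=0$. Every continuous homomorphism $\cB_0\to\cS$ lifts to a continuous homomorphism $\cB_k\to\cP$.
\end{lemma}
\begin{proof}
Let $\cS^\circ$ be a bounded open $\ocp$-subalgebra of $\cS$ containing the image of $P_0$. Choose a bounded open $\ocp$-submodule $M\ni1$ of $\cP$ with image $\cS^\circ$. Then $M\cdot M\subset M+M'$ for a bounded submodule $M'\subset\mathfrak n$. So $\cP^\circ=\sum_{i\le k}M\cdot(M')^i$ is a bounded open subalgebra which surjects onto $\cS^\circ$.

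For a $p$-adically complete $\ocp$-algebra $S$, a homomorphism $P_k\to S$ is a point $(x_m)$ of $\widetilde{\cG}(S)=\varprojlim_{p}\cG(S)$ with $x_0\in\mathrm{Inf}^k\cG$. The functor $\widetilde{\cG}$ is invariant under nilpotent thickenings (\cite[Proposition~3.1.3]{SW}). So the given point of $\widetilde{\cG}(\cS^\circ)$ lifts to $\widetilde{\cG}(\cP^\circ)$. The component $x_0$ of the lift vanishes modulo $\mathfrak n$, so it lies in $\mathrm{Inf}^k\cG$.
\end{proof}

\section{The $p$-divisible group of a $p$-adic Lie extension}\label{sec:comp}
In this section, $L/K$ is a $p$-adic Lie extension with $r>0$ and $\fg\cap\fs=0$.

By \cite[Theorem~B]{SW}, there is a $p$-divisible group $\cG$ over $\ocp$ of dimension $r$, with Tate module $T$, such that $\fs$ is the kernel of the Hodge-Tate map $T\otimes\cp\to(\mathrm{Lie}\,\cH)^*\otimes\cp$. Here $\cH$ is the Cartier dual, and the map sends $x\in T=\Hom(\cH,\mu_{p^\infty})$ to its derivative. The group $\cH$ is connected, since a subgroup $\mu_{p^\infty}\subset\cG$ would give a non-zero element of $T\cap\fs$. So $\cH(\ocp)$ is an open unit polydisc. As in \cite{Ta} and \cite{ST}, its points give characters
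\[
\psi_y:T\to1+\mathfrak m_{\cp},\qquad\psi_y(x)=x(y).
\]
We have $\log\psi_y\in\fs^\perp$. Thus $\log\psi_y=\sum_i\ell_i(y)\lambda_i$, where the $\lambda_i$ are as in Lemma~\ref{lem:period} and the $\ell_i$ are analytic on the polydisc.

For each $n$, Galois theory gives an isomorphism
\[
\iota_n:\cC\to L\otimes_{K_n}\cp,
\]
under which $a\otimes b$ corresponds to the function $x\mapsto\exp(p^nx)(a)\,b$. Let $\mathcal A_{n,m}=\iota_n^{-1}(\OO_{K_{n+m}}\otimes_{\OO_{K_n}}\ocp)$. Like $P_{0,m}=\OO(\cG[p^m])$, it is an order in the algebra of functions on $T/p^mT$. Let $|\cdot|_n$ be the norm on $\cC$ with unit ball $\bigcup_m\mathcal A_{n,m}$. With $\delta=\delta(K_{n+m}/K_n)=r'm+O(1)$, the trace dual satisfies
\begin{equation}\label{eq:dual}
p^{-\lfloor\delta\rfloor}\mathcal A_{n,m}\subset\mathcal A_{n,m}^\vee\subset p^{-\lceil\delta\rceil}\mathcal A_{n,m}.
\end{equation}
In particular, for fixed $m$, the norm $|\cdot|_n$ on functions on $T/p^mT$ is equivalent to the sup norm, uniformly in $n$.

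\begin{theorem}\label{thm:comp}
We have $r'=r$. There is a constant $c$ such that, for every $m$ and all sufficiently large $n$,
\[
p^4P_{0,m}\subset\mathcal A_{n,m}\subset p^{-c}P_{0,m}.
\]
\end{theorem}
\begin{proof}
Let $\mathbb D\subset\cH(\ocp)$ be the closed polydisc of radius $\varrho<1$, where $\varrho\in p^{\mathbb Q}$. By Lemma~\ref{lem:period} and Ax's inequality, for all $n$ and $j$ there are $w_i\in z_i+E_1K_{n+j}$ with $|w_i|\le p^{c-n-j}$, where $c$ is independent of $j$. Fix $j$ so large that, for all $y\in\mathbb D$ and all $n$,
\[
\psi_y(p^jT)\subset1+p^2\ocp\quad\text{and}\quad|\ell_i(y)\,p^{-n}w_i|\le p^{-2}.
\]
For $y\in\mathbb D$ and $\sigma\in G_{E_1K_n}$, define the unit
\[
g_{n,y}(\sigma)=\psi_y(p^{-n}\log\sigma)\exp\Bigl(-p^{-n}\sum_i\ell_i(y)(\sigma w_i-w_i)\Bigr).
\]
For large $n$, the map $G_{E_1K_n}\to G_n$ is surjective, and $g_{n,y}$ factors through it. Fix representatives $x$ of $T/p^jT$. Let $\overline g_{n,y}$ be the function on $T/p^jT$ whose value at $x$ is $g_{n,y}(\exp p^nx)$. If $y\in\mathbb D$ is a torsion point, then $\ell_i(y)=0$ and $\overline g_{n,y}=\psi_y$.

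\begin{claim}
For every $y\in\mathbb D$, $\limsup_n|\overline g_{n,y}|_n\le p^2$.
\end{claim}

Let $\epsilon>0$ be small. Choose a finite extension $E/E_1$ such that $G_E$ moves the $\ell_i(y)$ and the elements of the compact set $\psi_y(T)$ by at most $\epsilon$. Take $n$ large and put $F=EK_n$, $F'=EK_{n+j}$ and $g=g_{n,y}$. Then $\Gal(F'/F)=G_n/G_{n+j}$. We write $\approx$ for equality up to $O(\epsilon)$, with an implied constant independent of $\epsilon$, $E$ and $n$. We have
\[
g(\sigma\sigma')\approx g(\sigma)\,\sigma(g(\sigma'))\quad(\sigma,\sigma'\in G_F),\qquad g(\sigma)\approx1\quad(\sigma\in G_{F'}).
\]
The first relation holds by the choice of $E$, because $p^{-n}\log$ is additive modulo $p^nT$. The second holds by Lemma~\ref{lem:period}, because $\sigma w_i-w_i=\sigma z_i-z_i$ on $G_{F'}$.

Let $\sigma_x\in G_F$ lift $\exp(p^nx)$. By Lemma~\ref{lem:diff}(ii), $\delta(F'/F)$ is bounded in terms of $j$ alone. As in \eqref{eq:dual}, a bounded power of $p$ times any idempotent lies in $\OO_{F'}\otimes_{\OO_F}\ocp$. So there is $b\in\OO_{F'}$ for which
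\[
a=\sum_xg(\sigma_x)\,\sigma_x(b)
\]
has absolute value bounded below in terms of $j$ alone. The two relations give $g(\sigma)\sigma(a)\approx a$ for $\sigma\in G_F$. In particular $\sigma a\approx a$ on $G_{F'}$, and by Ax's inequality we may assume that $a\in F'$. Hence $g(\sigma)\approx a/\sigma(a)$.

The function $\sigma\mapsto a/\sigma(a)$ corresponds to $a^{-1}\otimes a\in p^{-1}\OO_{F'}\otimes_{\OO_F}\ocp$. The sequence $\delta(EK_n/K_n)$ is non-increasing, so
\[
\delta(K_{n+j}/K_n)-\delta(F'/F)=\delta(EK_n/K_n)-\delta(EK_{n+j}/K_{n+j})\to0.
\]
By Lemma~\ref{lem:diff}(ii), this function lies in $p^{-2}\mathcal A_{n,j}$ for large $n$. It differs from $\overline g_{n,y}$ by $O(\epsilon)$ in the sup norm, hence also in $|\cdot|_n$. This proves the claim.

Consider the Banach space of bounded sequences of functions on $T/p^jT$ modulo null sequences, with the norm $\limsup|\cdot|_n$. The elements $p^{-n}(\sigma w_i-w_i)$ are bounded by $p^{c-j}$, independently of $n$. So $y\mapsto(\overline g_{n,y})_n$ is given by a power series $\sum_\beta g_\beta y^\beta$, convergent on $\mathbb D$, with coefficients in this space. The claim and Cauchy's inequalities give $\|g_\beta\|\le p^2\varrho^{-|\beta|}$.

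Let $f\in P_{0,m}$ and write $f=\sum_{y\in\cH[p^m]}f_y\psi_y$. By Cartier duality, $f$ is the linear form $\sum f_y\,\mathrm{ev}_y$ on $\OO(\cH[p^m])$. So the numbers $b_\beta=\sum_yf_yy^\beta$ lie in $\ocp$. They also tend to $0$ exponentially in $|\beta|$. We can therefore choose $\varrho$ so close to $1$ that $\cH[p^m]\subset\mathbb D$ and $|b_\beta|\varrho^{-|\beta|}\le p$ for all $\beta$. The constant sequence $f$ equals $\sum b_\beta g_\beta$, so
\[
\limsup_n|f|_n\le p^3.
\]
Applying this to a basis of $P_{0,m}$ gives the first inclusion.

The different of $\cG[p^m]$ is generated by $p^{mr}$, since this is the Jacobian of $[p^m]$ up to a unit (cf.\ \cite[\S2.2]{Ta}). So $P_{0,m}^\vee=p^{-mr}P_{0,m}$. Taking trace duals in the first inclusion and using \eqref{eq:dual}, we get $\mathcal A_{n,m}\subset p^{(r'-r)m-c}P_{0,m}$. As $1\in\mathcal A_{n,m}$ and $r\le r'$, this forces $r=r'$ and gives the second inclusion.
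\end{proof}

The next proposition transports Theorem~\ref{thm:pdiv} to $L$.

\begin{proposition}\label{prop:smooth}
Let $k\ge1$. There is a constant $c$ such that the following holds for every $m$ and all sufficiently large $n$. For each $y\in\OO_{K_{n+m}}$ there is $y'\in L$ with $|y-y'|\le p^{-m}$ and $y'\in p^{-c}\,\OO_{K_n}A_k$ in $B_k$.
\end{proposition}
\begin{proof}
The ring $\OO_{K_n}A_k$ is bounded and open in $B_k$. Consider the Banach algebras
\[
\cP_n=\bigl(\OO_{K_n}A_k\,\widehat\otimes_{\OO_{K_n}}\ocp\bigr)[1/p],\qquad\cS_n=\bigl(\ocp\widehat\otimes_{\OO_{K_n}}\ocp\bigr)[1/p],
\]
normed by the indicated lattices. The map $\theta\otimes1$ is surjective on these lattices, and the $(k+1)$-st power of its kernel is zero. Let $\cP$ and $\cS$ be the Banach algebras of bounded sequences in $(\cP_n)$ and $(\cS_n)$ modulo null sequences. Then $\cP\to\cS$ satisfies the hypothesis of Lemma~\ref{lem:lift}.

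Through $L\subset B_k$ and $L\subset\cp$, we regard $\iota_n$ as a map to $\cP_n$ and to $\cS_n$. By the first inclusion of Theorem~\ref{thm:comp}, $(\iota_n)$ extends to a continuous homomorphism $\cB_0\to\cS$. Lift it to $\cB_k\to\cP$. On $\cC$ the lift is again $(\iota_n)$. Indeed, $\cC$ is spanned by idempotents, and the unique idempotent lift of an idempotent is a universal polynomial in an arbitrary lift. Therefore
\begin{equation}\label{eq:transfer}
\limsup_n\|\iota_ng\|_{\cP_n}\le p^c\|g\|_{\cB_k},\qquad\limsup_n\|\iota_ng\|_{\cS_n}\le p^c\|g\|_{\cB_0}\qquad(g\in\cC).
\end{equation}

Fix $m$, a basis $(g_i)$ of $P_{0,m}$ and a large integer $b$. Lift each $g_i$ to $P_k$ and apply Theorem~\ref{thm:pdiv}. We find $g_i'\in\cC$ with $\|g'_i\|_{\cB_k}\le1$ and $\|g_i'-g_i\|_{\cB_0}\le p^{-b}$.

Let $n$ be large and $y\in\OO_{K_{n+m}}$. By the second inclusion of Theorem~\ref{thm:comp}, $y\otimes1=\sum a_i\iota_ng_i$ with $|a_i|\le p^c$. By \eqref{eq:transfer}, the element $y''=\sum a_i\iota_ng'_i$ of $L\otimes_{K_n}\cp$ satisfies
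\[
\|y''\|_{\cP_n}\le p^c,\qquad\|y''-y\otimes1\|_{\cS_n}\le p^{c-b},
\]
with $c$ independent of $b$. As $K_n$ is spherically complete, there is a $K_n$-linear retraction $\pi:\cp\to K_n$ with $\pi(\ocp)=\OO_{K_n}$. Then $y'=(1\otimes\pi)(y'')\in L$ has the required properties.
\end{proof}

\section{Main theorem}\label{sec:main}
Let $L/K$ be any $p$-adic Lie extension. Put $\fh=\fg\cap\fs$ and $e=\dim\fh$. Since $\fs$ is $G_K$-stable, $\fh$ is stable under $\mathrm{Ad}(G)$. So $H_n=\exp(p^nT\cap\fh)$ is a closed normal subgroup of $G$, and $H_0$ and $G_0/H_0$ are uniform (\cite[Chapter~4]{DDMS}). We put $M^{(n)}=L^{H_n}$ and $M=M^{(0)}$. To state the results uniformly, write $B_\infty=\bdr$.

\begin{theorem}[Main theorem]\label{thm:main}
\begin{enumerate}
\item[\rm(I)] The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\lhat_\infty=(\bdr)^{G_L}$.
\item[\rm(ii)] $\lhat_k=B_k^{G_L}$ for every integer $k\ge1$.
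\item[\rm(ii)$'$] $\lhat_k=B_k^{G_L}$ for some integer $k\ge1$.
\item[\rm(iii)] $\fg\cap\fs=0$.
\item[\rm(iv)] There is no closed subgroup $H\cong\zp$ of $G$ such that $R_H:L\to L^H$ is $p$-adically continuous.
\end{enumerate}
\item[\rm(II)] For every integer $k\ge1$ we have $J_k\cap\lhat_k=\lhat\otimes_{\widehat M}J_k^{G_M}$, and
\[
\dim_{\lhat}J_k^{G_L}=\binom{r+k-1}{k},\qquad\dim_{\lhat}(J_k\cap\lhat_k)=\binom{r-e+k-1}{k}.
\]
\item[\rm(III)] For $0\le k\le\infty$, $R_{H_n}$ extends to a continuous projector of $\lhat_k$ onto $B_k^{G_{M^{(n)}}}$, and $R_{H_n}x\to x$ for all $x\in\lhat_k$. Thus $\lhat_k$ consists exactly of the sums $\sum_{n\ge0}x_n$ with $x_n\in B_k^{G_{M^{(n)}}}$ and $x_n\to0$. The expansion is unique if we require $R_{H_{n-1}}x_n=0$ for $n\ge1$.
\end{enumerate}
\end{theorem}

We first treat the case $\fh=0$, and then prove two lemmas on traces.

\begin{proposition}\label{prop:dense}
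If $\fh=0$, then $\lhat_k=B_k^{G_L}$ for $0\le k\le\infty$.
\end{proposition}
\begin{proof}
We may assume $r>0$ and $1\le k<\infty$. By Proposition~\ref{prop:surj} and the open mapping theorem, $B_k^{G_L}/J_k^{G_L}=B_{k-1}^{G_L}$ as Banach spaces. By induction it therefore suffices to show that $J_k^{G_L}\subset\lhat_k$. By Proposition~\ref{prop:inv}, it is enough to approximate products $\omega_1\cdots\omega_k$ with $\omega_i\in T_p\Omega_{L/K}$.

Fix $m$, take $n$ large and put $N=n+m$. For $y\in\OO_{K_N}$ we have $p^N\partial y\in p^{-c}J^\circ$. By Corollary~\ref{cor:ram}(iii), $p^c\omega_1\cdots\omega_k$ is congruent modulo $p^{m-c}A_k$ to a sum of terms
\[
\xi=y_0\prod_{i=1}^kp^N\partial y_i,\qquad y_0,\dots,y_k\in\OO_{K_N}.
\]
It remains to find $x\in L$ with $x\equiv\xi\bmod p^{m-c}A_k$, since $m$ is arbitrary.

For $1\le i\le k$, choose $y'_i$ as in Proposition~\ref{prop:smooth}, and put
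\[
x=p^{Nk}y_0\prod_{i=1}^k(y_i-y'_i)\in L.
\]
Choose $b_i\in p^mA_k$ with $\theta(b_i)=y_i-y_i'$, and put $\eta_i=y_i-y'_i-b_i\in I/I^{k+1}$. By Theorem~\ref{thm:ram}(i), the $y_i$, $y'_i$ and $\eta_i$ lie in the image of $p^{-c}A^{[N+c]}$. By \eqref{eq:Aa},
\[
x\equiv y_0\prod_{i=1}^kp^N\eta_i\mod p^{m-c}A_k.
\]
The right hand side depends only on the classes of the $\eta_i$ in $J$. The element $\eta_i-(y_i-\tei{y_i})=\tei{y_i}-y'_i-b_i$ lies in $I/I^{k+1}$ and in the image of $p^{-c}A^{[n+c]}$. So its class in $J$ lies in $p^{-n-c}J^\circ$. Hence $p^N\eta_i\equiv p^N\partial y_i\bmod p^{m-c}J^\circ$, and $x\equiv\xi\bmod p^{m-c}A_k$.
\end{proof}

Each $M^{(n)}/K$ is a $p$-adic Lie extension with Lie algebra $\fg/\fh$. Its Sen space $\fs/(\fh\otimes\cp)$ has dimension $r-e$ and meets $\fg/\fh$ trivially. So Proposition~\ref{prop:dense} applies to $M^{(n)}$.

\begin{lemma}\label{lem:trace0}
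Assume $r>0$. Then $r'=r$. Moreover, there is $c$ such that $|R_Hx|\le p^c|x|$ for all $x\in L$ and all closed subgroups $H\subset H_0$.
\end{lemma}
\begin{proof}
Put $M_n=M\cap K_n$. By Theorem~\ref{thm:comp} and Corollary~\ref{cor:ram}(i) for $M/K$, we have $\delta(M_n/K)=(r-e)n+O(1)$. This also holds when $r=e$, as $M/K$ then has finite inertia. Since $[K_n:M_n]=p^{en}$, we get $\nu(K_n/M_n)=(r-r')n+O(1)$. As $\nu\ge-1$ and $r\le r'$, we have $r=r'$ and $\nu(K_n/M_n)\le c$. Then $\nu(K_n/K_n^H)\le c+1$, and Lemma~\ref{lem:diff}(i) applies.
\end{proof}

\begin{lemma}\label{lem:trace}
Assume $r>0$, and let $\gamma\in H_0$ and $0\le k<\infty$. Put $\Delta_n=\gamma^{p^n}-1$, and let $R_n$ be the normalized trace of the closed subgroup generated by $\gamma^{p^n}$. For all large $n$,
\[
\|x-R_nx\|_k\le p^c\|\Delta_nx\|_k\qquad(x\in L).
\]
\end{lemma}
\begin{proof}
For $k=0$ this is Tate's argument \cite[\S3.1]{Ta}. For $j\ge n$ we have
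\[
|R_{j+1}x-R_jx|\le p\,|\Delta_jR_{j+1}x|\le p^c|\Delta_nx|
\]
by Lemma~\ref{lem:trace0}, and we sum over $j$.

Let $k\ge1$ and assume the assertion for $k-1$. Write $\Delta=\Delta_n$. The case $k=0$ gives $|\Delta x|\le p^c|\Delta^2x|$ on $\lhat$. In a fixed $\lhat$-basis of $J_k^{G_L}$, the matrix of $\gamma^{p^n}$ tends to $1$. So there are $\epsilon_n\to0$ such that
\begin{equation}\label{eq:three}
\|\Delta y\|_k\le p^c\max\bigl(\|\Delta^2y\|_k,\ \epsilon_n\|y\|_k\bigr)
\end{equation}
for $y\in J_k^{G_L}$. Let $y\in L$ with $R_ny=0$. By the induction hypothesis, $\|y\|_{k-1}\le p^c\|\Delta^2y\|_k$. By Proposition~\ref{prop:surj}, $y$ is then within $p^c\|\Delta^2y\|_k$ of an element of $J_k^{G_L}$. So \eqref{eq:three} holds on $\ker R_n$ as well, with some constant $c=c_0$.

The operator $\Delta$ is bijective on $\ker R_n$. For $0\ne x\in\ker R_n$ and $i\ge0$, put $a_i=p^{-(c_0+2)i}\|\Delta^{-i}x\|_k$. On the finite dimensional space $\qp[\gamma]x$, the eigenvalues of $\Delta^{-1}$ are of the form $(\zeta-1)^{-1}$ with $\zeta$ a root of unity, so they have absolute value at most $p$. Hence $a_i\to0$. For $i\ge1$, \eqref{eq:three} gives
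\[
a_i\le\max\bigl(p^{-2}a_{i-1},\ p^{2c_0+2}\epsilon_n\,a_{i+1}\bigr).
\]
If $p^{2c_0+2}\epsilon_n<1$, the maximum of the $a_i$ can only be attained at $i=0$. So $a_1\le a_0$, that is, $\Delta^{-1}$ has norm at most $p^{c_0+2}$ on $\ker R_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $r=0$, then (II) and (III) follow from the remarks after Theorem~\ref{thm:sen}. So we assume $r>0$ in their proofs.

(III) Let $\gamma_1,\dots,\gamma_e$ be a minimal set of generators of the uniform group $H_0$. The product map $\prod_i\gamma_i^{p^n\zp}\to H_n$ is a bijection preserving Haar measure. So $R_{H_n}$ is the composite of the normalized traces of the $\gamma_i^{p^n}$. By Lemma~\ref{lem:trace}, the $R_{H_n}$ are uniformly bounded for $\|\cdot\|_k$ when $n$ is large. Each of the finitely many others is the composite of one of these with a finite average. So all $R_{H_n}$ extend to $\lhat_k$, compatibly with $k$. They converge pointwise to the identity, because they do so on $L$. The image of $R_{H_n}$ is the closure of $M^{(n)}$, which is $B_k^{G_{M^{(n)}}}$ by Proposition~\ref{prop:dense}.

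(II) The first dimension formula follows from Proposition~\ref{prop:inv}, Corollary~\ref{cor:ram}(ii) and Lemma~\ref{lem:trace0}. Applied to $M^{(n)}$, it shows that $J_k^{G_{M^{(n)}}}$ has dimension $\binom{r-e+k-1}{k}$ for every $n$, so this space is spanned by $J_k^{G_M}$. If $\xi\in J_k\cap\lhat_k$, then $R_{H_n}\xi\in J_k^{G_{M^{(n)}}}$ and $R_{H_n}\xi\to\xi$. Hence $\xi$ lies in the closed subspace $\lhat\otimes_{\widehat M}J_k^{G_M}$. Conversely, the closed ring $\lhat_k$ contains $L$ and $J_k^{G_M}$, so it contains this subspace.

(I) Proposition~\ref{prop:dense} shows that (iii) implies (i) and (ii). Clearly (ii) implies (ii)$'$. If $e>0$, then (II) shows that (ii)$'$ fails. So does (i), because $(\bdr)^{G_L}\to B_1^{G_L}$ is surjective by Proposition~\ref{prop:surj}. Lemma~\ref{lem:trace0} shows that (iv) fails too.

It remains to prove (iii)$\Rightarrow$(iv). Let $H=\gamma^{\zp}\cong\zp$ have a continuous normalized trace. For an open subgroup $H'\subset H$ we have $R_{H'}(x)=\sum b_i^*R_H(b_ix)$, where $(b_i)$ and $(b_i^*)$ are bases of $L^{H'}/L^H$, dual for $R_H$. So we may shrink $H$. We may thus assume that $H\subset G_n$, with $n$ so large that $E_1L=E_1K_n\otimes_{K_n}L$. Then $\gamma$ and $R_H$ extend $E_1K_n$-linearly and continuously to $\widehat{E_1L}$. By Lemma~\ref{lem:period}, for $b\in E_1L$,
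\[
b\,\lambda_i(\log\gamma)=\lim_{j\to\infty}p^{-j}(\gamma^{p^j}-1)(bz_i),
\]
and $R_H$ kills the right hand side. Since $E_1L$ is dense in $\widehat{E_1L}$ and $R_H(1)=1$, we get $\lambda_i(\log\gamma)=0$ for all $i$. So $\log\gamma$ is a non-zero element of $\fg\cap\fs$.
\end{proof}

\section{Reductive extensions and Kummer extensions}\label{sec:ex}
\begin{corollary}
Let $L/K$ be a $p$-adic Lie extension. Assume that $\fg$ is reductive, as is the case when $L$ is cut out by a semisimple representation, or that $d=0$. Then $L$ is dense in $(\bdr)^{G_L}$ if and only if the inertia subgroup of $G$ does not have dimension one.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:sen}, the inertia subgroup has dimension one if and only if $r=e=1$. So we must show that $e>0$ implies $r=1$. This is clear if $d=0$. If $\fg$ is reductive, the solvable ideal $\fh$ is central in $\fg$, so $\fs$ has a non-zero center. The relations $[\Theta_0,\Theta_i]=\Theta_i$ and $[\Theta_i,\Theta_j]=0$ then force $\Theta_1=\dots=\Theta_d=0$.
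\end{proof}

\begin{example}
Let $L=K(\mu_{p^\infty},t_1^{1/p^\infty},\dots,t_d^{1/p^\infty})$. Then $\fs=\fg\otimes\cp$, so $r=e=d+1$ and $J_k\cap\lhat_k=0$ for all $k\ge1$. Hence $\theta:\lhat_\infty\to\lhat$ is injective. For $\lhat_1$ and absolutely unramified $K$, the injectivity is proved at the end of \cite{Oh1}.
\end{example}

\begin{example}
Let $q_1,\dots,q_l\in K^\times$ and $L=K(\mu_{p^\infty},q_1^{1/p^\infty},\dots,q_l^{1/p^\infty})$, and assume that $L/K(\mu_{p^\infty})$ is infinite. Then $L$ is dense in $(\bdr)^{G_L}$ if and only if there is no continuous derivation $\tau$ of $K$ with
\[
\bigl(\tau(q_1)/q_1,\dots,\tau(q_l)/q_l\bigr)\in\qp^l\setminus\{0\}.
\]
To see this, let $\tau_1,\dots,\tau_d$ be the continuous derivations with $\tau_j(t_i)=\delta_{ij}t_i$. In $J$ we have $\log(\tei{q_i}/q_i)\equiv\sum_j(\tau_j(q_i)/q_i)u_j$ modulo $\cp t$. So the Kummer cocycle of $q_i$ is cohomologous in $\cp(1)$ to $\sum_j(\tau_j(q_i)/q_i)s_j$. Identify $\fg$ with a subalgebra of $\qp\ltimes\qp^l$. Then $\Theta_j=(\tau_j(q_i)/q_i)_i\in\cp^l$ for $j\ge1$, while $\Theta_0\notin\cp^l$. Every non-zero ideal of $\fg$ meets $\qp^l$. So $\fh\ne0$ exactly when the span of $\Theta_1,\dots,\Theta_d$ contains a non-zero vector of $\qp^l$, which is the stated condition.

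Let $K$ be the completion of $\qp(x)$ for the Gauss norm. The tuples $(x)$, $(x,p)$ and $(x,1+x)$ all give $r=2$, so the three extensions are deeply ramified. They give $e=2$, $1$ and $0$ respectively. In each case $J_k^{G_L}$ has dimension $k+1$, and $J_k\cap\lhat_k$ has dimension $0$, $1$ and $k+1$ respectively.
\end{example}

\end{document}
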